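\documentclass[aps,prd,reprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand\DD{\mathscr{D}}
\newcommand\dd{\mathrm{d}}
\newcommand\G{\mathcal G}
\newcommand\V{\mathcal V}
\newcommand\imag{\mathrm{i}}
\newcommand\La{\mathscr{L}}
\newcommand\vek[1]{\bm{#1}}
\newcommand\tr{\operatorname{tr}}

\begin{document}
\title{Criteria for general covariance of Galilei-invariant field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine conditions under which a Galilei-invariant field theory can be coupled to an arbitrary Newton--Cartan background, keeping local boost invariance and adding neither a velocity field nor an independent connection. For polynomial actions with any spins and any number of derivatives, the answer depends only on the terms built entirely from fields of zero mass. Every other term is made generally covariant by an explicit formula. In three or more spatial dimensions the sector of zero mass can be obstructed, and we classify the obstruction completely for free bosonic fields on which boosts act trivially. Such a theory can be coupled if and only if derivatives enter only through scalars and divergences of vectors. If the boost transformation of the fields may be deformed, a nondegenerate theory can be coupled if and only if it has no modes of nonzero helicity. Even a single scalar of zero mass has self-interactions that cannot be coupled. Nonrelativistic general covariance is thus automatic for massive matter, but it does not follow from Galilei invariance in general.
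\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

Much of what a symmetry implies for a many-body system is obtained by coupling the system to background fields. Derivatives with respect to these fields define the conserved currents, and local invariance relates their correlators. It also constrains every effective theory that describes the system at long distances. All such arguments start from the premise that the microscopic action has a locally invariant extension. For Galilei symmetry the relevant transformations were found by Son and Wingate~\cite{SonWingate}, and a source for the energy current was added in Ref.~\cite{Son2008}.

Brauner, Endlich, Monin and Penco~\cite{BEMP} explained these transformations in terms of the vielbein. They stressed that coordinate invariance alone can always be arranged, and that the physical content lies in the local symmetry acting on the vielbein indices. Their coset construction implements local boosts by means of an additional velocity field. This is natural in a superfluid, which has a rest frame. A microscopic theory expanded about its vacuum has none, and one may ask whether it can be made locally boost invariant with its own fields alone. Jensen~\cite{Jensen} proposed such a coupling as the general prescription for Galilei-invariant theories. It has been constructed in many examples, but we know of neither an existence proof nor a counterexample in the literature.

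This paper supplies both. We prove that every interaction involving at least one massive field can be coupled, so that the question reduces to the fields of zero mass. These are the fields that mediate instantaneous forces. For them we find an obstruction, and we show that in free theories it is governed by helicity.

In Sec.~\ref{sec:setup} we define the problem and state the results. Massive matter is treated in Sec.~\ref{sec:massive}, and Sec.~\ref{sec:example} illustrates the construction. The obstruction is derived in Sec.~\ref{sec:obstruction}. It is applied to free fields in Sec.~\ref{sec:free} and to self-interactions in Sec.~\ref{sec:self}. Section~\ref{sec:conclusions} describes what remains open, and the Appendix collects the necessary group theory.


\subsection{Relation to recent literature}

In Ref.~\cite{BEMP}, the velocity field is eliminated in two cases: a superfluid, and a scalar Lagrangian with one derivative. In the second case this generates a term singular at zero density, which is then discarded. Our construction uses the same dressing by a velocity, but removes it from an arbitrary vertex without dividing by any field. The replacement of a velocity by a momentum operator over a mass is familiar from heavy particle effective theory~\cite{LukeManohar}.

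Reference~\cite{Jensen} observed that the natural connections violate either boost or U(1) invariance when the clock form is not closed. It used null reduction~\cite{DBKP,JuliaNicolai} to generate invariants, and we use the same tool. Spinor kinetic terms on general backgrounds were constructed in Ref.~\cite{FKU}. General Lagrangians can be coupled if the background includes an independent connection~\cite{GPR,KM}, but the usual torsion constraints that would remove it are not covariant on general backgrounds~\cite{KM}. Reference~\cite{GPRstress} accordingly defines the energy current at fixed connection. A Stückelberg field for the U(1) symmetry provides another way out~\cite{BHR}, again at the price of a preferred frame.

The Noether procedure of Ref.~\cite{FHHO} applies to general Galilean theories at lowest order. The obstruction found here appears at the next order, bilinear in a source and a boost parameter. It requires a clock form that does not define a foliation. It is therefore invisible on torsion-free backgrounds, where fields of zero mass were studied in Ref.~\cite{BRZ}, and on the twistless backgrounds considered recently in Ref.~\cite{VSR}. The argument is modeled on that of Weinberg and Witten~\cite{WW}, although both the symmetry and the allowed helicities differ.

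What we add to these works is (i) an existence proof for all interactions of massive matter; (ii) local Galilei-invariant theories for which the prescription of Ref.~\cite{Jensen} cannot be carried out; (iii) necessary and sufficient conditions that separate the two cases.


\subsection{Index conventions}

There are $d\geq2$ spatial dimensions. Spacetime indices are $\mu,\nu,\dotsc$, spatial frame indices are $a,b,\dotsc$, and frame indices of the $(d+2)$-dimensional lift are $I,J,\dotsc$. The letters $x,y,z$ label three orthonormal spatial directions, and $i,j$ run over the spatial directions other than $z$. Repeated spatial indices are summed.


\section{Coupling to the background}
\label{sec:setup}

\subsection{Vielbein and local symmetries}

The background consists of a vielbein $(n,e^a)$ and a one-form $A$ that couples to mass. The dual vielbein is $(V,E_a)$, and $\|e\|$ is the determinant of the vielbein. The local symmetries are diffeomorphisms, U(1) transformations $A\to A+\dd\theta$, rotations of $e^a$, and the boosts $b_u$,
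\begin{equation}
n\to n,\quad e^a\to e^a+u^an,\quad A\to A-u_ae^a-\tfrac12\vek u^2n.
\label{boost}
\end{equation}
Under a boost, $E_a$ and $\|e\|$ are invariant and $V\to V-u^aE_a$. Rotations and boosts form the group $\G=\mathrm{Spin}(d)\ltimes\mathbb R^d$.

The \emph{trivial} background is $n=\dd t$, $e^a=\dd x^a$, $A=0$. The transformations that preserve it form the centrally extended Galilei group. A background is \emph{flat} if local symmetries relate it to the trivial one. Since $n$ is the source for the energy current, it must be left unconstrained. In particular we allow a nonzero \emph{twist},
\begin{equation}
\Omega_{ab}\equiv\dd n(E_a,E_b).
\end{equation}


\subsection{Matter fields and their couplings}

A matter field takes values in a finite-dimensional representation of $\G$, which may be reducible and indecomposable. It has mass $m$ if U(1) multiplies it by $e^{\imag m\theta}$. We write $\psi$ for fields with $m\neq0$, including their conjugates, and $\phi$ for fields with $m=0$. Mass always means this charge, so a field $\phi$ may well have a nonderivative term in its Lagrangian. A field is \emph{inert} if the boosts in $\G$ act on it trivially.

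Let $S\{\psi,\phi\}$ be a real Galilei-invariant action on the trivial background. We assume that its Lagrangian is a polynomial in the fields and their derivatives, with constant coefficients and no terms of degree less than two. The Lagrangian itself may change by a total derivative under the symmetry. We consider two ways to extend $S$.

\textit{Coupling.} This is a local action that reduces to $S$ on the trivial background and is invariant under all the local symmetries. It contains no further fields. Its Lagrangian is polynomial in the matter fields and their derivatives, and depends smoothly on finitely many derivatives of the background.

\textit{Deformed coupling.} Here the action need only be a formal power series in the sources, that is, in the deviations from the trivial background, local and polynomial at each order. The boost transformation of the matter fields may receive corrections of the same kind. These must vanish on all flat backgrounds, and when all matter fields vanish. The other transformation rules are unchanged.

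Every coupling is also a deformed coupling. The weaker notion allows for the corrections that arise when auxiliary fields are eliminated.


\subsection{Statement of the results}
\label{subsec:results}

Let $S_0\{\phi\}\equiv S\{0,\phi\}$. The first result holds for any $d\geq2$, any representations and either statistics.
\begin{enumerate}
\item\textit{Reduction to zero mass.} The action $S$ has a coupling if and only if $S_0$ has one. In particular, every theory of massive fields has a coupling.
\end{enumerate}

For the remaining results, let $d\geq3$ and let the fields $\phi$ be commuting and inert. Their real components span an orthogonal representation $\V$ of the rotation group. The quadratic part of $S_0$ is
\begin{equation}
\frac12\int\phi^TK(\partial)\phi.
\label{quadratic}
\end{equation}
A boost shifts $\partial_t$ by a multiple of $\vek u\cdot\vek\partial$, so $K$ cannot depend on $\partial_t$. We write $K(\vek p)$ for the real matrix polynomial obtained by replacing $\partial_a$ with $p_a$. It obeys $K^*=K$, where $K^*(\vek p)\equiv K(-\vek p)^T$.

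For $\vek p=k\hat{\vek x}$, the matrix $K$ commutes with the group $\mathrm{Spin}(d-1)$ of rotations that fix the $x$ axis. Let $\V_\parallel$ be the subspace of invariant vectors, which have zero helicity, and let $\V_\perp$ be its orthogonal complement. Then $K$ splits into blocks $K_\parallel(k)$ and $K_\perp(k)$. A \emph{mode of nonzero helicity} is a null vector of $K_\perp(k)$ at some complex $k$.
\begin{enumerate}
\setcounter{enumi}{1}
\item\textit{Standard boosts.} If $S_0$ is quadratic, then $S$ has a coupling if and only if, up to a total derivative,
\begin{equation}
\La_0=\tfrac12\phi^TK(0)\phi+\tfrac12\textstyle\sum_{l,l'}\eta_l\,g_{ll'}(\vek\partial^2)\,\eta_{l'},
\label{allowed}
\end{equation}
where the $g_{ll'}$ are polynomials and each $\eta_l$ is a scalar field or the divergence of a vector field.
\item\textit{Deformed boosts.} If $S_0$ is quadratic and $\det K_\perp$ is not identically zero, then $S$ has a deformed coupling if and only if there are no modes of nonzero helicity, that is, $\det K_\perp$ is constant.
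\item\textit{Field content.} All invariant actions of a given set of fields have couplings if and only if the set contains no field of zero mass.
\end{enumerate}
In Results 2 and 3 the interactions with massive matter are arbitrary. If $S_0$ is not quadratic, the conditions on $K$ remain necessary.


\section{Massive matter}
\label{sec:massive}

\subsection{Lift to one higher dimension}

Following Refs.~\cite{DBKP,JuliaNicolai,Jensen}, we add a coordinate $\sigma$ and introduce the vielbein and Lorentzian metric
\begin{equation}
e^I=(n,e^a,\dd\sigma+A),\qquad \dd s^2=e^ae^a+2n(\dd\sigma+A).
\end{equation}
The vector $\xi=\partial_\sigma$ is null and Killing, and $\xi_I=n_I$. Local elements of $\G$ act on $e^I$ as Lorentz transformations that fix $\xi$. A U(1) transformation is the coordinate change $\sigma\to\sigma-\theta$.

Every representation $W$ of $\G$ is an invariant subspace of a finite-dimensional Lorentz representation $\hat W$; see Appendix~\ref{app:group}. A field $\psi$ of mass $m$, zero or not, thus defines a Lorentz multiplet $\Psi=e^{\imag m\sigma}\psi$. Its Levi-Civita derivatives need not take values in $W$, but they transform covariantly. We collect them up to some order $s$ as
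\begin{equation}
j\Psi\equiv(\Psi,\nabla_I\Psi,\dotsc,\nabla_{I_1}\dotsm\nabla_{I_s}\Psi).
\end{equation}
Any $\G$-invariant multilinear form in such tensors, with total mass zero, is independent of $\sigma$ and is a scalar under all local symmetries.

A flat-space Lagrangian gives an invariant form only on the subspace of tensors that occur in flat space. Since $\G$ is not reductive, this form need not have an invariant extension to all tensors. We now show how a massive field removes the difficulty.


\subsection{Invariant actions}
\label{subsec:actions}

The construction has three steps.

\textit{Isolating a massive field.} Write $S=S_0+\sum_{\nu\geq1}S_\nu$, where $S_\nu$ has degree $\nu$ in the massive fields. The symmetries act linearly, so each $S_\nu$ is invariant and its functional derivatives are exactly covariant. Euler's identity,
\begin{equation}
S_\nu=\frac1\nu\int\sum_\psi\psi\,\frac{\delta S_\nu}{\delta\psi},
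\end{equation}
therefore represents $S_\nu$ by a strictly invariant Lagrangian. Separate this by its degree in each multiplet and polarize in any repeated fields. The result is a sum of invariant vertices
\begin{equation}
\La=\ell(\Psi_1\otimes j\Psi_2\otimes\dotsb\otimes j\Psi_N),
\label{vertex}
\end{equation}
with $m_1\neq0$ and $m_1+\dotsb+m_N=0$. The first field carries no derivatives.

Let $Y$ be the finite-dimensional Lorentz representation in which the argument of Eq.~\eqref{vertex} lies on a general background. Let $Y_0\subset Y$ be spanned by the values that it takes at the origin of the trivial background. Rigid rotations and boosts fix the origin and act there through $\G$. Hence $Y_0$ is $\G$-invariant and $\ell$ is a $\G$-invariant linear form on $Y_0$.

\textit{Dressing with a velocity.} Extend $\ell$ linearly to $Y$ and average the extension over rotations. For $\vek v\in\mathbb R^d$, define
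\begin{equation}
\ell_{\vek v}(\mathsf y)\equiv\ell(b_v^{-1}\mathsf y),\qquad \mathsf y\in Y.
\end{equation}
An element $g=b_uR$ acts on velocities by $g\vek v=R\vek v+\vek u$. Since $b_{gv}^{-1}g=Rb_v^{-1}$, we have $\ell_{g\vek v}(g\mathsf y)=\ell_{\vek v}(\mathsf y)$. This is the dressing of Ref.~\cite{BEMP}, except that no derivatives of $\vek v$ occur.

The boost generators are nilpotent on $Y$, so $\ell_{\vek v}$ is a polynomial in $\vek v$, of degree at most $r$, say. For a Lorentz vector $U^I$, the ratio $v^a(U)\equiv U^a/(n_IU^I)$ transforms as a velocity. The equation
\begin{equation}
\ell_{I_1\dotsb I_r}(\mathsf y)\,U^{I_1}\dotsm U^{I_r}\equiv(n_IU^I)^r\,\ell_{\vek v(U)}(\mathsf y)
\end{equation}
thus defines a symmetric tensor of linear forms that is $\G$-invariant on all of $Y$. On $Y_0$ the dressing has no effect, so that
\begin{equation}
\ell_{I_1\dotsb I_r}=n_{I_1}\dotsm n_{I_r}\,\ell\qquad\text{on }Y_0.
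\label{onY0}
\end{equation}

\textit{Removing the velocity.} Replace each $U^I$ by the operator $\nabla^I/(\imag m_1)$ acting on the first field,
\begin{multline}
\hat\La=(\imag m_1)^{-r}\,\ell_{I_1\dotsb I_r}\bigl(\nabla^{I_1}\dotsm\nabla^{I_r}\Psi_1\\
\otimes j\Psi_2\otimes\dotsb\otimes j\Psi_N\bigr).
\label{main}
\end{multline}
This is an invariant form in covariant tensors, and hence a scalar under all local symmetries. On the trivial background, derivatives of $\Psi_1$ take values in the same subspace as $\Psi_1$, so the argument lies in $Y_0$. Equation~\eqref{onY0} and $n_I\partial^I\Psi_1=\partial_\sigma\Psi_1=\imag m_1\Psi_1$ then give $\hat\La=\La$.

The real part of $\int\|e\|\sum\hat\La$ is therefore a coupling of $S-S_0$. It is defined on every background. Adding a coupling of $S_0$ gives one of $S$. Conversely, a coupling of $S$ restricts to one of $S_0$ at $\psi=0$. This proves Result 1.


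\section{Example: a chiral vector field}
\label{sec:example}

Let $d=3$, and let $\phi_a$ be an inert vector of zero mass. Let $\psi$ be a scalar of mass $m$, with $\rho=\psi^\dagger\psi$. The interaction
\begin{equation}
\La=\rho\,\epsilon^{abc}\phi_a\partial_b\phi_c
\end{equation}
is Galilei invariant. Its obvious extension is the four-form $\rho\,n\wedge\varphi\wedge\dd\varphi$, where $\varphi=\phi_ae^a$. A local boost sends $\varphi\to\varphi+(\vek u\cdot\vek\phi)n$, and so changes this form by $\rho(\vek u\cdot\vek\phi)\,n\wedge\varphi\wedge\dd n$.

A velocity field repairs this through the substitution $\varphi\to\varphi-(\vek v\cdot\vek\phi)n$. It then appears only in the product $\rho\vek v$. The current $j_a=\operatorname{Im}[\psi^\dagger E_a^\mu(\partial_\mu-\imag mA_\mu)\psi]$ shifts by $m\rho u_a$ under a boost, so $\vek j/m$ can take the place of $\rho\vek v$. The result,
\begin{equation}
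n\wedge\varphi\wedge\Bigl[\rho\,\dd\varphi-\frac1m(\vek j\cdot\vek\phi)\,\dd n\Bigr],
\end{equation}
is exactly invariant and polynomial in the fields.

Without the factor $\rho$, the same repair would need $\vek j/(m\rho)$, which is singular in the vacuum. We show next that there is no regular alternative.


\section{Fields of zero mass}
\label{sec:obstruction}

From now on the fields $\phi$ are commuting and inert. In this section we set $\psi=0$ and consider terms with spatial derivatives only.

\subsection{Spatial connection}

Define $C_{c,ab}\equiv\dd e^c(E_a,E_b)$ and
\begin{equation}
\begin{split}
\omega_{c,ab}&\equiv\tfrac12(C_{a,bc}-C_{b,ac}-C_{c,ab}),\\
\DD_c\phi&\equiv(E_c^\mu\partial_\mu+\omega_c)\phi,\qquad\omega_c\equiv\tfrac12\omega_{c,ab}\Sigma^{ab}.
\end{split}
\label{connection}
\end{equation}
The rotation generators are normalized so that $(\Sigma^{ab})_{cd}=\delta^a_c\delta^b_d-\delta^a_d\delta^b_c$ on vectors. Replacing $\partial_a$ by $\DD_a$, in any ordering, and inserting $\|e\|$ gives what we call a \emph{minimal action}. It has all the local symmetries except boosts, under which
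\begin{equation}
C_{c,ab}\to C_{c,ab}+u_c\Omega_{ab}.
\label{Cshift}
\end{equation}
Minimal actions are thus boost invariant whenever the twist vanishes.

In two dimensions the shift~\eqref{Cshift} can be canceled. The quantity $\alpha_b\equiv\dd n(V,E_b)$ shifts by $-u^a\Omega_{ab}$, and for $d=2$ the combination $C_{c,ab}+\delta_{ca}\alpha_b-\delta_{cb}\alpha_a$ is invariant. Using it in Eq.~\eqref{connection} couples every action of the present type. We therefore assume $d\geq3$ in what follows.


\subsection{A constraint from boosts}

Suppose that a coupling exists. To first order in the sources it reads
\begin{equation}
S_0+\int(\mathcal N^\mu\delta n_\mu+\mathcal T^\mu_a\delta e^a_\mu+\mathcal J^\mu\delta A_\mu).
\end{equation}
A rigid boost along $z$ combines Eq.~\eqref{boost} with the diffeomorphism generated by $-ut\partial_z$ and the U(1) transformation $\theta=uz$. It changes $\phi$ by $\delta\phi=-ut\partial_z\phi$. Besides transporting the sources, it adds $u\,\delta n$ to $\delta e^z$. The coefficient of $\delta n_i$ in the variation of the action gives the local identity
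\begin{equation}
ut\,\partial_z\mathcal N^i+\delta\mathcal N^i+u\mathcal T^i_z=0,
\label{ward}
\end{equation}
where $\delta\mathcal N^i$ is induced by $\delta\phi$. If the fields do not depend on $z$, the first two terms vanish, and
\begin{equation}
\mathcal T^i_z=0\qquad\text{whenever }\partial_z\phi=0.
\label{constraint}
\end{equation}
The physical reason is that a moving shear stress does work and contributes to the energy current. A configuration that is unchanged by the boost cannot acquire such a contribution.

For a deformed coupling, let $u\Delta\phi$ be the correction to $\delta\phi$ at first order in $\delta n_i$. Then Eq.~\eqref{constraint} is replaced by
\begin{equation}
\mathcal T^i_z=-\frac{\delta}{\delta n_i}\int(\Delta\phi)^T\frac{\delta S_0}{\delta\phi}.
\label{deformed}
\end{equation}
A constant $\delta n_i$ gives the flat background $n=\dd(t+\delta n_ix^i)$. Hence $\Delta\phi$ contains at least one derivative of $\delta n_i$.


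\subsection{The universal part of the stress tensor}
\label{subsec:universal}

Local functionals modulo total derivatives are equivalent to their vertices, which are polynomials in the momenta of the legs subject to momentum conservation. We take all frequencies to be zero and denote the momentum of the source by $\vek q$.

The vertex of $\delta e^a$ is fixed through first order in $\vek q$ by the flat action. This is the standard argument for the universality of the gravitomagnetic moment~\cite{KobzarevOkun}. Consider two actions with the same flat limit, both invariant under diffeomorphisms and local rotations. Let $D^{ab}$ be the difference of their vertices for the spatial components of $\delta e^a$. Local rotations require $D^{ab}=D^{ba}$, and diffeomorphisms require $q_aD^{ab}=0$. The term of order zero in $\vek q$ therefore vanishes. A term $D^{ab,c}q_c$ has a coefficient that is symmetric in $ab$ and antisymmetric in $ac$, so it vanishes too. The argument does not involve boosts, and applies equally to deformed couplings.

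To this order we may thus compute $\mathcal T^i_z$ from any minimal action. Take
\begin{equation}
n=\dd t,\qquad e^i=\dd x^i,\qquad e^z=\dd z+c_i\,\dd x^i,
\label{KK}
\end{equation}
with $c_i$ and $\phi$ independent of $t$ and $z$. Then $\|e\|=1$, and $E_i$ acts on the fields as $\partial_i$. The source appears only through $F_{ij}=\partial_ic_j-\partial_jc_i$, in
\begin{equation}
\omega_{j,zi}=\tfrac12F_{ij},\qquad\omega_{z,ij}=-\tfrac12F_{ij}.
\label{KKconnection}
\end{equation}
Derivatives of $F_{ij}$ are of second order in $\vek q$, so we may treat $F_{ij}$ as constant.

Equation~\eqref{constraint} now becomes a test that involves only the flat action. \emph{If a coupling exists, the term linear in a constant $F_{ij}$ in any minimal action has a vanishing vertex for $z$-independent fields.} The test applies separately at each degree in $\phi$.


\section{Free fields}
\label{sec:free}

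\subsection{The obstruction matrix}

We apply the test to the action~\eqref{quadratic}, with symmetrized derivatives. Write $\partial^a\equiv\partial/\partial p_a$. In a product of covariant derivatives, the connection acts either on $\phi$ or on the index of a derivative further to the right. To first order in a constant connection, the kernel therefore changes by
\begin{equation}
K_F=(\partial^cK)\,\omega_c+\tfrac12\omega_{c,ab}\,p_b\,\partial^c\partial^aK.
\label{KFraw}
\end{equation}
Rotation invariance of $K$ is expressed by
\begin{equation}
p_b\partial^aK-p_a\partial^bK=[\Sigma^{ab},K].
\label{rotation}
\end{equation}
Apply $\partial^c$ to this equation and contract with $\omega_{c,ab}$. Since $\omega_{a,ab}=0$ for Eq.~\eqref{KKconnection}, the last term of Eq.~\eqref{KFraw} becomes $\frac12[\omega_c,\partial^cK]$. Hence $K_F=\frac12\{\partial^cK,\omega_c\}$. It satisfies $K_F^*=K_F$, so it is the vertex in question.

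Let $F_{xy}=F$ be the only independent nonzero component. Then
\begin{equation}
K_F=\frac F4\bigl(\{\partial^xK,\Sigma^{yz}\}+\{\partial^yK,\Sigma^{zx}\}-\{\partial^zK,\Sigma^{xy}\}\bigr).
\end{equation}
At $\vek p=k\hat{\vek x}$, Eq.~\eqref{rotation} gives $k\partial^yK=[\Sigma^{yx},K]$ and $k\partial^zK=[\Sigma^{zx},K]$, while $\Sigma^{yz}$ commutes with $K$. Using $\{[A,K],B\}+\{[B,K],A\}=[\{A,B\},K]$, we obtain $K_F=\frac14F\mathcal O^{yz}$, where
\begin{equation}
\mathcal O^{yz}=2\Sigma^{yz}\partial_kK+\frac1k[\Xi^{yz},K],\quad
\Xi^{yz}\equiv\{\Sigma^{xy},\Sigma^{xz}\}.
\label{O}
\end{equation}

As a check, take $\La_0=\frac12\epsilon^{abc}\phi_a\partial_b\phi_c$, for which $K=-k\Sigma^{yz}$. Equation~\eqref{O} gives $K_F=F\hat{\vek z}\hat{\vek z}^T$. This agrees with the term $\frac12\phi_z^2\,e^z\wedge\dd e^z$ in $\frac12\varphi\wedge\dd\varphi$. It is nonzero, which confirms the claim at the end of Sec.~\ref{sec:example}.


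\subsection{Standard boosts}
\label{subsec:standard}

We need the structure of $\V_\parallel$, reviewed in Appendix~\ref{app:group}. It has an orthonormal basis $w_l$, with one vector for each summand of $\V$ that is a symmetric traceless tensor. We denote the rank of that tensor by $s_l$. The entry $(K_\parallel)_{ll'}$ has parity $(-1)^{s_l+s_{l'}}$ in $k$. Conversely, any block with entries
\begin{equation}
k^{s_l+s_{l'}}\times(\text{polynomial in }k^2)
\label{entries}
\end{equation}
comes from a covariant polynomial kernel that vanishes on $\V_\perp$.

A coupling requires $\mathcal O^{yz}=0$ for all orthonormal $y,z$ perpendicular to $x$. The first term of Eq.~\eqref{O} is antisymmetric in $y,z$ and the second is symmetric, so they vanish separately. The first condition, $\Sigma^{yz}\partial_kK=0$, says that $K_\perp$ is constant. Thus $H\equiv K-K(0)$ acts within $\V_\parallel$ and vanishes on $\V_\perp$.

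Since $K(0)$ commutes with all rotations, the second condition is $\Xi^{yz}H=H\Xi^{yz}$. Now $\Xi^{yz}$ maps $\V_\parallel$ into $\V_\perp$. Indeed, its matrix elements within $\V_\parallel$ form an invariant symmetric tensor in $y,z$, which is proportional to $\delta^{yz}=0$. The two sides of the condition thus have their ranges in orthogonal subspaces, and $\Xi^{yz}H=0$.

The operator $\Xi^{yz}$ preserves each summand of $\V$, and Appendix~\ref{app:group} shows that $\Xi^{yz}w_l\neq0$ for $s_l\geq2$. Together with $H^*=H$, this confines $H$ to scalars and to longitudinal components of vectors. Parity and $H(0)=0$ then put its entries in the form~\eqref{entries}, which is Eq.~\eqref{allowed}.

Conversely, the gradient $E_a^\mu\partial_\mu\phi$ of a scalar and the divergence $\|e\|^{-1}\partial_\mu(\|e\|E_a^\mu\phi_a)$ of a vector are boost invariant. So is the scalar Laplacian obtained by composing them. This couples Eq.~\eqref{allowed}, and Result 1 completes the proof of Result 2.


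\subsection{Deformed boosts}
\label{subsec:sumrule}

Consider the part of Eq.~\eqref{deformed} that is bilinear in $\phi$. Since $\Delta\phi$ vanishes at $\phi=0$, only its linear part and the quadratic part of $S_0$ contribute. Since $\Delta\phi$ is already of first order in $\vek q$, we may set $\vek q=0$ in $K$. At first order in $\vek q$ we find
\begin{equation}
\mathcal O^{yz}=KX_1+X_2K,
\label{onshell}
\end{equation}
with matrices $X_1,X_2$ polynomial in $k$.

Restrict this equation to the $\V_\perp$ block, multiply by $K_\perp^{-1}\Sigma^{yz}$ and take the trace. The commutator in Eq.~\eqref{O} drops out, because $\Sigma^{yz}$ commutes with $K_\perp$. The right-hand side gives $\tr[\Sigma^{yz}(X_1+X_2)]$, which is a polynomial. Let $K_\lambda$ be the restriction of $K_\perp$ to the complex eigenspace on which $\Sigma^{yz}=\imag\lambda$. We conclude that
\begin{equation}
\sum_\lambda\lambda^2\,\frac{\partial_k\det K_\lambda}{\det K_\lambda}\quad\text{is a polynomial in }k.
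\label{sumrule}
\end{equation}
The residue at a point $k_0$ is the sum of $\lambda^2$ times the order of the zero of $\det K_\lambda$ at $k_0$. All these contributions are nonnegative, so different fields cannot cancel each other. Hence no $\det K_\lambda$ with $\lambda\neq0$ has a zero.

A nonzero null space of $K_\perp(k_0)$ would carry a nontrivial representation of $\mathrm{Spin}(d-1)$. The generators $\Sigma^{yz}$ are all conjugate in that group up to sign, so it would contain an eigenvector with $\lambda\neq0$. Therefore $\det K_\perp$ has no complex zeros and is constant. This proves necessity in Result 3. No assumption about closure of the deformed transformations was needed.


\subsection{Auxiliary fields}
\label{subsec:auxiliary}

Suppose now that $\det K_\perp$ is a nonzero constant. We will use auxiliary fields to rewrite the theory in the form~\eqref{allowed}. Let $\tilde\V$ contain one inert field of zero mass for each $w_l$, of rank $\tilde s_l=0$ if $s_l$ is even and $\tilde s_l=1$ if $s_l$ is odd. We identify $\tilde\V_\parallel$ with $\V_\parallel$. The space $\tilde\V_\perp$ consists of the transverse components of the new vectors.

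The null space of $K(0)$ is rotation invariant and does not meet $\V_\perp$, so it contains only scalars. Let $\Pi$ project $\V_\parallel$ onto the $w_l$ with $s_l\geq1$. As $K(0)$ does not mix different ranks, $\Pi K_\parallel\Pi$ is invertible on the range of $\Pi$ near $k=0$. Let $Q(k)$ be the Taylor polynomial of this inverse through order $1+\max s_l$, extended by zero to the scalars. Define
\begin{equation}
M\equiv1-K_\parallel Q,\qquad R\equiv2Q-QK_\parallel Q.
\end{equation}
These matrices have the same parities as $K_\parallel$, and $Q^*=Q$, $R^*=R$. Let $c$ be the restriction of $K_\parallel(0)$ to odd ranks. The corresponding restriction of $R(0)$ is $c^{-1}$.

We define kernels $\tilde K$ and $\tilde R$ on $\tilde\V$, and $\tilde M$ from $\tilde\V$ to $\V$, by their parallel and perpendicular blocks,
\begin{equation}
\tilde K=(K_\parallel,c),\qquad\tilde R=(R,c^{-1}),\qquad\tilde M=(M,0).
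\end{equation}
All three are polynomial in $\vek p$. For $\tilde K$ and $\tilde R$, subtract the value at $k=0$, which is rotation invariant. By parity the remainder has the form~\eqref{entries} for the ranks $\tilde s_l$. In particular, $\tilde K$ is of the type~\eqref{allowed}. For $\tilde M$, we need $M_{ll'}$ to be divisible by $k^{s_l+\tilde s_{l'}}$. This follows from parity if $s_l=0$, and from the choice of $Q$ if $s_l\geq1$.

Consider the kernel on $\V\oplus\tilde\V$ given by
\begin{equation}
\mathbb K\equiv\begin{pmatrix}K&\tilde M\\\tilde M^*&-\tilde R\end{pmatrix}.
\end{equation}
Its perpendicular block is $K_\perp\oplus(-c^{-1})$, and its parallel block factorizes as
\begin{equation}
\mathbb K_\parallel=\begin{pmatrix}1&0\\-Q&1\end{pmatrix}\begin{pmatrix}K_\parallel&1\\1&0\end{pmatrix}\begin{pmatrix}1&-Q\\0&1\end{pmatrix}.
\end{equation}
Thus $\det\mathbb K$ is a nonzero constant on the $x$ axis, and by rotation invariance everywhere. The inverse is therefore polynomial. The lower right entries of the inverses of the two blocks are $-c$ and $-K_\parallel$, so that
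\begin{equation}
\mathbb K^{-1}=\begin{pmatrix}G&B\\B^*&-\tilde K\end{pmatrix}
\end{equation}
for some covariant polynomial kernels $G$ and $B$.

Introduce inert fields $J\in\V$ and $\chi\in\tilde\V$ of zero mass, and replace $\La_0$ by
\begin{equation}
\La_0'=J^T\phi-\tfrac12(J,\chi)^T\,\mathbb K^{-1}(J,\chi).
\end{equation}
Their equations of motion have the unique local solution $(J,\chi)=\mathbb K(\phi,0)$, which returns $\La_0$. On the other hand, up to a total derivative,
\begin{equation}
\La_0'=J^T\phi'+\tfrac12\chi^T\tilde K\chi,\qquad\phi'\equiv\phi-B\chi-\tfrac12GJ.
\label{shift}
\end{equation}
In the variables $(\phi',J,\chi)$ this has the form~\eqref{allowed}, and every term of $S-S_0$ still contains a massive field. By Result 2, the enlarged theory has an exact coupling.

To return to the original fields, define $\phi$ on a general background by Eq.~\eqref{shift}, with $\partial_a$ replaced by $\DD_a$ in $B$ and $G$. By Eq.~\eqref{Cshift}, the boost variation of $\phi$ vanishes on flat backgrounds. At fixed $\phi$, the equations for $J$ and $\chi$ read $\mathbb K^{-1}(J,\chi)=(\phi,0)$ up to terms containing sources. Iteration gives a unique formal solution, which is local at each order and vanishes with the matter fields. Substituting a stationary point preserves invariance, so we obtain a deformed coupling of $S$. This completes the proof of Result 3.


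\subsection{Instantaneous spin forces}

In $d=3$, let a spin-$\frac12$ Schr\"odinger field interact with an inert vector through $\phi_a\psi^\dagger\tau_a\psi$, where $\tau_a$ are the Pauli matrices. Compare
\begin{equation}
\begin{split}
\La_{\rm div}&=-\tfrac12(\vek\partial\cdot\vek\phi)^2-\tfrac12\kappa^2\vek\phi^2,\\
\La_{\rm curl}&=-\tfrac12(\vek\partial\times\vek\phi)^2-\tfrac12\kappa^2\vek\phi^2,
\end{split}
\end{equation}
with $\kappa\neq0$. Up to contact terms, these generate potentials proportional to $(\vek\tau_1\cdot\vek q)(\vek\tau_2\cdot\vek q)/(\vek q^2+\kappa^2)$ and $(\vek\tau_1\times\vek q)\cdot(\vek\tau_2\times\vek q)/(\vek q^2+\kappa^2)$. Both theories are local and Galilei invariant. The first has a coupling. The second has $K_\perp=k^2-\kappa^2$, and so has not even a deformed one.

The two notions of coupling are also distinct. For a symmetric traceless field, $\La_0=\frac12\phi_{ab}\phi_{ab}+\frac12(\partial_a\partial_b\phi_{ab})^2$ is not of the form~\eqref{allowed}, but it has $K_\perp=1$. It can be coupled only with deformed boosts.


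\section{Self-interactions}
\label{sec:self}

It remains to prove Result 4. If all fields are massive, Result 1 applies. If some field of zero mass is not a scalar, then $\La_0=\phi^T\vek\partial^2\phi$ has no coupling by Result 2. So we need only find an obstructed action for one real scalar.

Contractions of spatial derivatives of scalars with Kronecker deltas will not do. They lift directly to $d+2$ dimensions, because $\partial_\sigma\phi=0$. Consider instead
\begin{equation}
\La_0=\epsilon^{a_1\dotsb a_d}\,\partial_{a_1}\partial_b\phi_1\,\partial_{a_2}\phi_2\dotsm\partial_{a_d}\phi_d\,\partial_b\phi_{d+1}\,\phi_{d+2},
\label{scalar}
\end{equation}
where $\phi_l\equiv f_l(\vek\partial^2)\phi$ for polynomials $f_l$ to be chosen. This is Galilei invariant.

On the background~\eqref{KK}, the Laplacian of a $z$-independent scalar is unchanged and $\DD_z\phi_l=0$. Only $a_1=z$ contributes, with $\DD_z\DD_i\phi_1=-\frac12F_{ij}\partial_j\phi_1$. Up to a nonzero factor, the vertex linear in $F_{ij}$ is the symmetrization over all legs of
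\begin{equation}
F_{ij}\,p_{d+1,i}\,p_{1,j}\,\det(\vek p_2,\dotsc,\vek p_d)\prod_{l=1}^{d+2}f_l(\vek p_l^2).
\end{equation}
The momenta lie in the $(d-1)$-dimensional space perpendicular to $z$ and sum to zero.

Since $d-1\geq2$, a generic real choice of these momenta and of $F_{ij}$ makes the prefactor nonzero and all the $\vek p_l^2$ distinct. Fix such a choice, and take interpolating polynomials with $f_l(\vek p_{l'}^2)=\delta_{ll'}$. Only the identity permutation then contributes at this point, so the vertex does not vanish. By the test of Sec.~\ref{subsec:universal}, the action~\eqref{scalar} has no coupling.


\section{Conclusions}
\label{sec:conclusions}

We have shown that the velocity field of Ref.~\cite{BEMP} can be removed from any polynomial vertex that contains a massive field, whatever the spins and the number of derivatives. The resulting action~\eqref{main} depends on the background only through the vielbein and the mass gauge field. For fields of zero mass, local boost invariance is a real restriction. We have determined it completely when these fields are commuting, inert and without self-interactions. We close with three remarks on the scope of these results.

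First, the obstruction concerns a given set of fields with given representations. For instance, $\La_{\rm curl}$ becomes covariant if $\vek\phi$ is completed to a one-form $\phi_ae^a+\phi_0n$. The component $\phi_0$ is absent from the flat action, however, and enters only as $\phi_0\Omega_{ab}$. It is not an auxiliary field in the sense of Sec.~\ref{subsec:auxiliary}, and eliminating it is singular as the twist goes to zero.

Second, two parts of the classification remain open. For self-interactions of zero-mass fields we have a necessary condition, for terms without time derivatives, but no sufficient one in general. For zero-mass multiplets on which boosts act nontrivially, Result 1 holds but Eq.~\eqref{constraint} does not. We have not found the analogue of Eq.~\eqref{sumrule} in that case.

Third, our results are classical. The coupling~\eqref{main} is not unique, and we make no claim about the initial value problem on backgrounds with twist or about quantum anomalies. What it establishes is the invariance of the classical action, which is the starting point of the usual derivation of the Ward identities for energy, momentum and mass currents.


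\appendix
\section{Overview of the group theory}
\label{app:group}

\textit{Embedding in Lorentz multiplets.} Every finite-dimensional complex representation $W$ of $\G$ embeds in a representation of $\mathrm{Spin}(1,d+1)$. This is a special case of the extension theorem for stabilizers of vectors~\cite{BHM}, and has a short direct proof.

The joint eigenvalues of the boost generators on $W$ form a finite rotation-invariant subset of $\mathbb C^d$. For $d\geq2$ they therefore vanish, and the generators are nilpotent. For $w\in W$, the function $f_w(\vek v)=b_v^{-1}w$ is thus a polynomial, of degree at most $r$, say. It obeys $f_{gw}(\vek v)=Rf_w(g^{-1}\vek v)$ for $g=b_uR$. Let $W_0$ be the space $W$ with the same rotations and trivial boosts. As in Sec.~\ref{subsec:actions}, the polynomial $(n_IU^I)^rf_w(\vek v(U))$ defines a symmetric Lorentz tensor with values in $W_0$. The map from $w$ to this tensor is injective and equivariant.

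It remains to embed $W_0$. In the Dirac representation of $\mathrm{Spin}(1,d+1)$, the null space of $\xi_I\gamma^I$ is a Dirac spinor of $\mathrm{Spin}(d)$. It is inert, because the boost generators are proportional to $\gamma^a\xi_I\gamma^I$. This spinor representation is faithful and self-dual, so its tensor powers contain every irreducible representation of $\mathrm{Spin}(d)$~\cite{BtD}. A direct sum of tensor powers therefore contains $W_0$.

\textit{Vectors of zero helicity.} Let $d\geq3$. By Frobenius reciprocity, the irreducible representations with a $\mathrm{Spin}(d-1)$-invariant vector are those occurring in functions on the sphere. These are the spherical harmonics, or symmetric traceless tensors, and each has exactly one such vector up to scale~\cite{BtD}. For rank $s$, this vector $w$ is proportional to the traceless part of $\hat{\vek x}^{\otimes s}$.

A rotation by $\pi$ in the $xy$ plane reverses $k$ and multiplies $w$ by $(-1)^s$. This gives the parity rule of Sec.~\ref{subsec:standard}. Let $P_l(\vek p)$ be the traceless part of $\vek p^{\otimes s_l}$ in the $l$th summand, normalized by $P_l(k\hat{\vek x})=k^{s_l}w_l$. For polynomials $g_{ll'}$, the kernel
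\begin{equation}
\sum_{l,l'}P_l(\vek p)\,g_{ll'}(\vek p^2)\,P_{l'}(\vek p)^T
\end{equation}
is polynomial and covariant, vanishes on $\V_\perp$, and has the entries~\eqref{entries}. The same formula gives kernels between two different spaces of fields.

Finally, represent the traceless tensors of rank $s$ as homogeneous polynomials of degree $s$ modulo multiples of $\vek x^2$, so that $w$ is proportional to $x^s$. Then
\begin{equation}
\{x\partial_y-y\partial_x,\,x\partial_z-z\partial_x\}\,x^s=2s(s-1)\,yz\,x^{s-2}.
\end{equation}
For $s\geq2$ this is not a multiple of $\vek x^2$. Hence $\Xi^{yz}w$ vanishes only for $s=0$ and $s=1$.


\end{document}
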